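\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\bp{\begin{proof}}
\newcommand\ep{\end{proof}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand\eps{\varepsilon}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand\enu[1]{\smallskip\newline\makebox[7mm][l]{\rm(#1)}}

\begin{document}

\title[Permutation and Hilbert--Schmidt stability]{Traces on twisted diagonal products and the independence of permutation and Hilbert--Schmidt stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for finitely generated elementary amenable groups neither of permutation stability and Hilbert--Schmidt stability implies the other, and that neither property passes to subgroups or to overgroups of finite index. The examples are twisted diagonal products of finite wreath products, whose traces and invariant random subgroups we study through invariant measures and isotropy groups.
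\end{abstract}


\maketitle

\section*{Introduction}

A group is called stable if its approximate representations are close to genuine ones. Two of the most studied versions of this notion are permutation stability, or P-stability, which uses the symmetric groups with the normalized Hamming distance~\cite{GR,AP}, and Hilbert--Schmidt stability, or HS-stability, which uses the unitary groups with the normalized Hilbert--Schmidt distance~\cite{HS}. For finitely generated amenable groups they are governed by parallel criteria. By a theorem of Becker, Lubotzky and Thom~\cite{BLT}, P-stability means that every invariant random subgroup is a limit of ones of finite index. By a theorem of Hadwin and Shulman~\cite{HS}, HS-stability means that every trace is a limit of finite dimensional ones. The two criteria have produced very similar lists of stable groups. Both lists contain the finitely generated virtually nilpotent groups, the solvable Baumslag--Solitar groups, the lamplighter group and the groups of B.~H.~Neumann~\cite{BLT,LL1,LL2,ES,LV,DLV}. In both theories residual finiteness is necessary but not sufficient~\cite{BLT,E}.

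This raises the problem of whether one property implies the other. The nonamenable group $\mathbb F_2\times\Z$ is HS-stable~\cite{HS} and, as Ioana proved, not P-stable~\cite{I}. As far as we know, it has remained open whether every P-stable group is HS-stable, and whether the converse holds for amenable groups. Another basic problem is whether either property is a commensurability invariant; in the absence of such a principle even virtually free groups required separate arguments~\cite{LaL,GS}. We answer all these questions in the negative. We construct three explicit finitely generated, residually finite, elementary amenable groups. The first is P-stable but not HS-stable. The second is HS-stable but not P-stable. The third has both properties, while it has a subgroup of index two and an overgroup of index four that have neither.

Our approach comes from Neshveyev's description of KMS-states and traces on groupoid C$^*$-algebras~\cite{N}. There one first restricts a trace to a commutative subalgebra and obtains an invariant measure. The rest of the trace is a field of traces on the isotropy groups, and the description is most effective when the isotropy is essentially carried by countably many points. We apply this to groups of the form $B\rtimes\Z$, where $B$ is locally finite and is assembled from copies of a finite perfect group $F$. Perfectness forces the relevant isotropy to live on a countable set. As a result, every extremal trace either vanishes outside $B$ or is finite dimensional. The same argument shows that every ergodic invariant random subgroup either lies in $B$ or has finite index.

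Once this is known, the approximation problems can be solved completely. We build into the group an automorphism $\alpha$ of $F$ with $\alpha^2=\operatorname{id}$, in such a way that $\alpha$ becomes inner in every finite quotient. It turns out that a trace, or an invariant random subgroup, is a limit of finite ones precisely when it is $\alpha$-invariant. Hence HS-stability depends on how $\alpha$ acts on the conjugacy classes of elements of $F$, while P-stability depends on how it acts on the conjugacy classes of subgroups of the powers of $F$. These two conditions on a finite group are independent.

The construction is a variation on the diagonal products introduced by Neumann~\cite{Neu}. The closest earlier results are those of Levit and Lubotzky~\cite{LL2}, who proved P-stability of Neumann's groups, and of Dogon, Levit and Vigdorovich~\cite{DLV}, who studied characters and HS-stability of diagonal products. Restricting to a finite subgroup and then averaging over a finite quotient, as we do in the proof of Theorem~\ref{tclosure}, is a device familiar from~\cite{LL1,LL2}. What is new here is the twist, and the exact determination of what can be approximated in its presence.

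In Section~\ref{s1} we prove a general result on traces and invariant random subgroups of groups that permute a family of finite perfect subgroups. In Section~\ref{s2} we introduce the twisted diagonal products and determine when they are stable. Section~\ref{s3} contains the examples.

\bigskip

\section{Traces on groups permuting perfect subgroups} \label{s1}

Let $\Gamma$ be a countable group. By a trace on $\Gamma$ we mean a positive definite conjugation invariant function $\tau$ with $\tau(e)=1$. We identify it with a tracial state on the full group C$^*$-algebra $C^*(\Gamma)$, whose canonical unitaries are denoted by $u_g$. The traces form a compact convex set in the topology of pointwise convergence. A trace $\tau$ is extremal if and only if its GNS-representation $\pi_\tau$ generates a factor. The normalized character of a finite dimensional unitary representation will be called a finite dimensional trace.

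An invariant random subgroup, or IRS, of $\Gamma$ is a conjugation invariant Borel probability measure $\nu$ on the space of subgroups $H\subset\Gamma$, considered as a closed subset of $\{0,1\}^\Gamma$. These measures form a weakly$^*$ compact convex set, with the ergodic ones as extreme points. Every IRS defines a trace
$$
\tau_\nu(g)=\nu(\{H\mid g\in H\}),
$$
and the map $\nu\mapsto\tau_\nu$ is continuous.

\smallskip

We will use the following part of the results of~\cite{N}.

\begin{theorem}[{\cite[Theorems~1.1 and~2.1]{N}}] \label{tN}
Let a countable group $\Lambda$ act on a compact metrizable space $X$, let $\tau$ be a tracial state on $C(X)\rtimes\Lambda$, and let $\mu$ be the probability measure defined by $\tau|_{C(X)}$. Then there is a $\mu$-measurable field of states $\varphi_x$ on the C$^*$-algebras of the stabilizers $\Lambda_x$ such that
$$
\tau(fu_g)=\int_{\Fix(g)}f(x)\varphi_x(u_g)d\mu(x)\ \ \hbox{for}\ \ f\in C(X)\ \ \hbox{and}\ \ g\in\Lambda.
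$$
In particular, $|\tau(u_g)|\le\mu(\Fix(g))$.
\end{theorem}

For the rest of this section we assume that $\Gamma$ has a normal subgroup of the form
$$
M=\bigoplus_{s\in S}F_s,
$$
where the groups $F_s$ are nontrivial, finite and perfect, and that conjugation permutes the summands. Thus $\Gamma$ acts on $S$, with $gF_sg^{-1}=F_{gs}$. For $U\subset S$ put $M_U=\bigoplus_{s\in U}F_s$. When $U$ is finite, consider the projection
$$
p_U=\frac{1}{|M_U|}\sum_{g\in M_U}u_g.
$$
For a trace $\tau$ and an arbitrary $U\subset S$, let $d_\tau(U)$ be the infimum of $\tau(p_{U'})$ over the finite subsets $U'\subset U$. The projections $\pi_\tau(p_{U'})$ decrease to the projection onto the space of $M_U$-invariant vectors. This projection therefore lies in $\pi_\tau(\Gamma)''$, and its trace is $d_\tau(U)$.

\begin{theorem} \label{tatom}
Let $\tau$ be a trace on $\Gamma$. Assume that $\tau(h)\ne0$ for an element $h\in\Gamma$ that fixes only finitely many points of $S$. Then there is a finite $\Gamma$-invariant subset $S_0\subset S$ such that $d_\tau(S\setminus S_0)>0$.
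\end{theorem}

\bp Denote by $\hat F_s$ the set of equivalence classes of irreducible representations of $F_s$, and put $Z=\prod_s\hat F_s$. The centers of the algebras $C^*(F_s)$ generate a copy of $C(Z)$ in $C^*(M)=\bigotimes_sC^*(F_s)\subset C^*(\Gamma)$. This subalgebra is normalized by $\Gamma$, so $\tau$ defines a $\Gamma$-invariant probability measure $\lambda$ on $Z$. By the support of $z\in Z$ we mean the set of $s$ such that $z_s$ is nontrivial. The set $Z_0$ of points with finite support is countable. We are going to show that
\begin{equation} \label{eatom}
|\tau(h)|\le\lambda(Z_0).
\end{equation}

First we enlarge $C(Z)$ to a commutative algebra that is still normalized by $h$. Observe that any automorphism of a finite dimensional C$^*$-algebra leaves some maximal abelian $*$-subalgebra invariant. Indeed, the automorphism permutes the matrix blocks. Take one block in each cycle. The first return map on this block is implemented by a unitary, and it suffices to choose a maximal abelian $*$-subalgebra containing this unitary and to transport it along the cycle.

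It follows that there are maximal abelian $*$-subalgebras $D_s\subset C^*(F_s)$ such that $u_hD_su_h^*=D_{hs}$ for all $s$. To get them, we choose $D_s$ for one point $s$ in every orbit of $h$ and transport it along the orbit. If the orbit has finite length $l$, we take $D_s$ invariant under $\Ad u_h^l$. Let $Y_s$ be the spectrum of $D_s$ and put $X=\prod_sY_s$. The subalgebra $C(X)=\bigotimes_sD_s$ and the unitary $u_h$ define a unital $*$-homomorphism $C(X)\rtimes\Z\to C^*(\Gamma)$. By Theorem~\ref{tN} we have
$$
|\tau(h)|\le\mu(\Fix(h)),
$$
where $\mu$ is the measure on $X$ defined by $\tau$.

\smallskip

Next we compute $\mu$. There is a canonical map $Y_s\to\hat F_s$, and its fiber over $\rho$ has $\dim\rho$ points. The minimal projections of $D_s$ corresponding to the points of one fiber are equivalent in $C^*(F_s)$. Since $\tau$ is tracial, the measure of a cylinder set $\{x\mid x_s=y_s\hbox{ for }s\in U\}$, with $U$ finite, thus depends only on the images of the points $y_s$ in $\hat F_s$. Hence
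$$
\mu=\int_Z\mu_z\,d\lambda(z),
$$
where $\mu_z$ is the product of the uniform measures on the fibers over the points $z_s$.

Suppose $z$ has infinite support. As $h$ has only finitely many fixed points in $S$, there are infinitely many pairwise disjoint two-point sets $\{s,hs\}$ with $s$ in the support of $z$. For such $s$ we have $\dim z_s\ge2$, because $F_s$ is perfect. If $x\in X$ is fixed by $h$, then $x_s$ corresponds to $x_{hs}$ under the bijection $Y_s\to Y_{hs}$ defined by $h$. For each of our pairs this condition has $\mu_z$-probability at most $1/2$, and for different pairs the conditions are independent. So $\mu_z(\Fix(h))=0$. This proves~\eqref{eatom}.

\smallskip

We conclude that $\lambda$ has an atom $z\in Z_0$. Since $\lambda$ is $\Gamma$-invariant, the orbit of $z$ is finite. Let $S_0$ be the union of the supports of the points of this orbit. It is a finite $\Gamma$-invariant set. For every finite $U\subset S\setminus S_0$ the projection $p_U\in C(Z)$ takes the value $1$ at $z$. Therefore $d_\tau(S\setminus S_0)\ge\lambda(\{z\})>0$.
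\ep

In order to pass from traces to random subgroups we need an elementary fact.

\begin{lemma} \label{lcomm}
The group $\operatorname{GL}_n(\C)$ cannot contain more than $n^2$ pairwise commuting nontrivial perfect subgroups, counted with repetitions. Consequently, for any $U\subset S$, a finite index subgroup of $M_U$ contains $F_s$ for all but finitely many $s\in U$.
\end{lemma}

\bp Given such subgroups $H_1,\dots,H_r$, choose noncommuting elements $x_j,y_j\in H_j$. If $\sum_jc_jx_j=0$, then taking the additive commutator with $y_j$ we get $c_j=0$. Hence $r\le n^2$. The second statement follows by considering the permutation representation on the cosets.
\ep

\begin{corollary} \label{ckernel}
Assume $h\in\Gamma$ fixes only finitely many points of $S$. Then:
\enu{i} if $\tau$ is an extremal trace with $\tau(h)\ne0$, there is a finite $\Gamma$-invariant set $S_0\subset S$ such that $\tau$ factors through $\Gamma/M_{S\setminus S_0}$;
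\enu{ii} if $\nu$ is an ergodic IRS with $\tau_\nu(h)\ne0$, there is a finite $\Gamma$-invariant set $S_0\subset S$ such that $M_{S\setminus S_0}\subset H$ for $\nu$-a.e.~$H$.
\end{corollary}

\bp (i) Take $S_0$ as in Theorem~\ref{tatom}. The subgroup $M_{S\setminus S_0}$ is normal, so the projection onto its invariant vectors is a nonzero central projection of the factor $\pi_\tau(\Gamma)''$. Hence it equals $1$.

\smallskip

(ii) By Theorem~\ref{tatom} there is a cofinite set $U\subset S$ with $d_{\tau_\nu}(U)>0$. For finite $U'\subset U$ we have
$$
\tau_\nu(p_{U'})=\int[M_{U'}:H\cap M_{U'}]^{-1}d\nu(H).
$$
As $U'$ increases to $U$, the index in this formula increases to $[M_U:H\cap M_U]$. So the latter is finite on a set of positive measure. On this set
$$
S(H)=\{s\in S\mid F_s\not\subset H\}
$$
is finite by Lemma~\ref{lcomm}. Since $S$ has only countably many finite subsets, the equivariant map $H\mapsto S(H)$ takes some finite value with positive probability. By invariance of $\nu$ this value has a finite $\Gamma$-orbit, and by ergodicity $S(H)$ belongs to this orbit for a.e.~$H$. Let $S_0$ be the union of the sets in the orbit.
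\ep

\bigskip

\section{Stability of twisted diagonal products} \label{s2}

We start with the definitions. Let $(U_n,d_n)$ be either the symmetric groups $\operatorname{Sym}(n)$ with the normalized Hamming distance, or the unitary groups $\operatorname{U}(n)$ with the normalized Hilbert--Schmidt distance. A sequence of maps $\phi_k\colon\Gamma\to U_{n_k}$ is an asymptotic homomorphism if $d_{n_k}(\phi_k(gh),\phi_k(g)\phi_k(h))\to0$ for all $g,h\in\Gamma$. The group $\Gamma$ is called P-stable, respectively HS-stable, if for every such sequence there are homomorphisms $\psi_k\colon\Gamma\to U_{n_k}$ with $d_{n_k}(\phi_k(g),\psi_k(g))\to0$ for all $g\in\Gamma$.

Let us call a trace approximable if it is a pointwise limit of finite dimensional traces. An IRS is called co-sofic if it is a weak$^*$ limit of IRS concentrated on subgroups of finite index. Both classes are closed and convex. For traces this is because rational convex combinations are realized by direct sums of representations.

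\begin{theorem} \label{tcrit}
Let $\Gamma$ be a finitely generated amenable group. Then:
\enu{i} {\rm(Hadwin--Shulman~\cite{HS})} $\Gamma$ is HS-stable if and only if every trace on $\Gamma$ is approximable;
\enu{ii} {\rm(Becker--Lubotzky--Thom~\cite[Theorem~1.3]{BLT})} $\Gamma$ is P-stable if and only if every IRS of $\Gamma$ is co-sofic.
\end{theorem}

Now fix a nontrivial finite perfect group $F$ and an automorphism $\alpha$ of $F$ with $\alpha^2=\operatorname{id}$. We denote by the same letter the automorphism that acts as $\alpha$ in every coordinate of any power of $F$. Let $T$ be the shift on $F^\Z$, so $(Tf)(j)=f(j-1)$. Consider the subgroups
$$
A_i=\{f\in F^\Z\mid f(j+3^i)=\alpha(f(j))\ \hbox{for all}\ j\in\Z\},\ \ i\ge1,\ \ \hbox{and}\ \ A_\infty=\bigoplus_\Z F.
$$
They are invariant under $T$ and $\alpha$. Restriction to any $3^i$ consecutive integers identifies $A_i$ with $F^{3^i}$, and on $A_i$ we have $T^{3^i}=\alpha$.

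If the support of $f\in A_\infty$ lies in a set of $3^i$ consecutive integers, let $f^{[i]}$ be the element of $A_i$ that agrees with $f$ on this set. It does not depend on the choice of the set. The operation $f\mapsto f^{[i]}$ commutes with $T$ and $\alpha$, and it is a homomorphism on the functions supported on a fixed such set. Put
$$
B=\Big\{b=(b_i)_i\in\prod_{i\ge1}A_i\ \Big|\ \hbox{there is}\ b_\infty\in A_\infty\ \hbox{with}\ b_i=b_\infty^{[i]}\ \hbox{for all large}\ i\Big\}.
$$
The element $b_\infty$ is unique, being the pointwise limit of the functions $b_i$. The map $b\mapsto b_\infty$ is a homomorphism of $B$ onto $A_\infty$ with kernel $\bigoplus_{i\ge1}A_i$. The automorphisms $T$ and $\alpha$ act on $B$ componentwise, and we define the twisted diagonal product by
$$
G=G(F,\alpha)=B\rtimes_T\Z.
$$
Denote the generator of $\Z$ by $t$, so that $tbt^{-1}=Tb$. We extend $\alpha$ to an automorphism of $G$ by letting $\alpha(t)=t$.

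\smallskip

For $m\ge0$ put $P_m=A_1\times\dots\times A_m$, with $P_0$ trivial. Let $\pi_m\colon B\to P_m$ be the projection and let $N_m$ be its kernel. Then $N_m$ is an $\alpha$-invariant normal subgroup of $G$, and $G/N_m=P_m\rtimes\Z$. Since the numbers $3^{m-i}$, $i\le m$, are odd, we have $T^{3^m}=\alpha$ on $P_m$. In other words,
\begin{equation} \label{einner}
\alpha(g)N_m=t^{3^m}gt^{-3^m}N_m\ \ \hbox{for all}\ \ g\in G.
\end{equation}
In particular, $t^{2\cdot3^m}$ is central in $G/N_m$, and $G$ has the finite quotient
$$
G_m=P_m\rtimes\Z/(2\cdot3^m)\Z.
$$

The groups $P_m$, $m\ge1$, can also be lifted to $B$ so as to exhaust it. Namely, let $I_m$ be the set of $3^m$ consecutive integers centered at $0$, and put
$$
B_m=\{b\in B\mid\supp b_\infty\subset I_m\ \hbox{and}\ b_i=b_\infty^{[i]}\ \hbox{for all}\ i\ge m\}.
$$
These are increasing $\alpha$-invariant subgroups with union $B$. The map $\pi_m$ restricts to an isomorphism $B_m\to P_m$ commuting with $\alpha$, and we denote its inverse by $\sigma_m$. Thus
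\begin{equation} \label{epower}
(B_m,\alpha)\cong(F^d,\alpha),\ \ \hbox{where}\ \ d=3+3^2+\dots+3^m.
\end{equation}
Therefore $B$ is locally finite and $G$ is elementary amenable. The group $G$ is also residually finite, since the quotients $G_m$ separate its elements.

\begin{lemma} \label{lgen}
The group $G$ is finitely generated. Every finite dimensional representation of $G$ is trivial on some $N_m$, and every finite index subgroup of $G$ contains some $N_m$.
\end{lemma}

\bp For $a\in F$ let $\delta_a\in A_\infty$ be equal to $a$ at $0$ and to $e$ elsewhere. For $m\ge0$ define a homomorphism $\iota_m\colon F\to N_m$ by
$$
\iota_m(a)_i=e\ \ \hbox{for}\ \ i\le m,\qquad\iota_m(a)_i=\delta_a^{[i]}\ \ \hbox{for}\ \ i>m.
$$
We claim that the subgroup $N$ generated by the groups $T^j\iota_m(F)$, $j\in\Z$, coincides with $N_m$.

Let $l>m$, and assume we already know that $A_i\subset N$ for $m<i<l$. For $a,a'\in F$ consider the commutator of $\iota_m(a)$ and $T^{3^l}\iota_m(\alpha(a'))$. Its components with index $i\le m$ are trivial. So are those with index $i>l$, since $0$ and $3^l$ are different modulo $3^i$. Its component with index $l$ is $\delta^{[l]}_{[a,a']}$. Multiplying by elements of the groups $A_i$, $m<i<l$, we see that $N\cap A_l$ contains $\delta^{[l]}_{[a,a']}$. As $F$ is perfect and $N$ is $T$-invariant, it follows that $A_l\subset N$. By induction, $N$ contains $\bigoplus_{i>m}A_i$. Since $N$ maps onto $A_\infty$, the claim follows.

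For $m=0$ the claim shows that $G$ is generated by $t$ and $\iota_0(F)$.

Next, consider a representation of $G$ of dimension $n$, and take $m$ such that $3^{m+1}>n^2$. The perfect subgroups $T^j\iota_m(F)$, $0\le j<3^{m+1}$, commute with each other. By Lemma~\ref{lcomm} the representation is trivial on one of them. Then it is trivial on all conjugates of this subgroup, hence on $N_m$. Applying this to permutation representations on cosets we get the last statement.
\ep

The results of the previous section give the following dichotomy.

\begin{theorem} \label{tdich}
For the group $G=G(F,\alpha)$ we have:
\enu{i} every extremal trace either vanishes on $G\setminus B$ or is finite dimensional;
\enu{ii} every ergodic IRS is concentrated either on subgroups of $B$ or on subgroups of finite index in $G$.
\end{theorem}

\bp The normal subgroup $\bigoplus_{i\ge1}A_i$ is a direct sum of copies of $F$ indexed by $S=\bigsqcup_{i\ge1}\Z/3^i\Z$. The summand corresponding to a residue class modulo $3^i$ consists of the elements of $A_i$ supported on this class. The group $B$ normalizes every summand, while $t$ acts on each set $\Z/3^i\Z$ by adding $1$. Hence every $h\in G\setminus B$ fixes only finitely many points of $S$.

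Let $\tau$ be an extremal trace with $\tau(h)\ne0$ for some $h\in G\setminus B$. By Corollary~\ref{ckernel}(i) there is $m$ such that $\tau$ defines a trace, again extremal, on
$$
G\Big/\bigoplus_{i>m}A_i\cong(P_m\times A_\infty)\rtimes\Z.
$$
Apply the same corollary to this group, now with $M=A_\infty$ and $S=\Z$. The image of $h$ has no fixed points in $\Z$, and the only finite invariant subset of $\Z$ is empty. So $\tau$ factors through $P_m\rtimes\Z$. The center of this group has finite index and acts by scalars in the factor representation $\pi_\tau$. Therefore $\pi_\tau(G)''$ is a full matrix algebra, and $\tau$ is finite dimensional.

\smallskip

Let $\nu$ be an ergodic IRS that is not concentrated on subgroups of $B$. Then $H\not\subset B$ for a.e.~$H$, and $\tau_\nu(h)\ne0$ for some $h\in G\setminus B$. Using Corollary~\ref{ckernel}(ii) twice in the same way, we find $m$ such that $N_m\subset H$ for a.e.~$H$. It remains to note that a subgroup of $P_m\rtimes\Z$ that is not contained in $P_m$ has finite index.
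\ep

We can now determine exactly which traces and random subgroups are limits of finite ones.

\begin{theorem} \label{tclosure}
For the group $G=G(F,\alpha)$ we have:
\enu{i} a trace $\tau$ is approximable if and only if $\tau\circ\alpha=\tau$;
\enu{ii} an IRS $\nu$ is co-sofic if and only if $\alpha_*\nu=\nu$.
\end{theorem}

\bp By Lemma~\ref{lgen} and~\eqref{einner}, every finite dimensional trace is $\alpha$-invariant, and every finite index subgroup $H$ is conjugate to $\alpha(H)$. There are only countably many finite index subgroups, so every IRS concentrated on them is $\alpha$-invariant. Passing to limits we get the necessity of both conditions.

For the converse it suffices to show that $\frac12(\tau+\tau\circ\alpha)$ is approximable for every trace $\tau$, and that $\frac12(\nu+\alpha_*\nu)$ is co-sofic for every IRS $\nu$. By the Krein--Milman theorem we may assume that $\tau$ is extremal and $\nu$ is ergodic. If $\tau$ is finite dimensional, or $\nu$ is concentrated on subgroups of finite index, there is nothing to prove. So by Theorem~\ref{tdich} we may assume that $\tau$ vanishes outside $B$ and that $\nu$ is concentrated on subgroups of $B$.

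The integers $j+3^m\eps$, with $j\in I_m$ and $\eps\in\{0,1\}$, represent every residue modulo $2\cdot3^m$ exactly once, and $t^{j+3^m\eps}$ acts on $P_m$ as $T^j\alpha^\eps$. For $l\le m$ put
$$
J_{l,m}=\{j\in I_m\mid j+I_l\subset I_m\}.
$$
Then $|I_m\setminus J_{l,m}|<3^l$. For $j\in J_{l,m}$ we have $T^jB_l\subset B_m$, and therefore
\begin{equation} \label{elift}
\sigma_m(T^j\alpha^\eps\pi_m(b))=T^j\alpha^\eps(b)\ \ \hbox{for}\ \ b\in B_l,\ \ j\in J_{l,m}\ \ \hbox{and}\ \ \eps\in\{0,1\}.
\end{equation}

\smallskip

(i) The function $\tau\circ\sigma_m$ is a trace on $P_m$. Averaging it over the powers of $t$ and extending the result by zero, we get a trace on $G_m$. Let $\tau_m$ be its pull-back to $G$. It is a convex combination of finite dimensional traces, so it is approximable. If $g\in G\setminus B$, then for large $m$ the image of $g$ in $G_m$ lies outside $P_m$, and so $\tau_m(g)=0$. If $b\in B_l$ and $m\ge l$, then
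$$
\tau_m(b)=\frac{1}{2\cdot3^m}\sum_{j\in I_m}\sum_{\eps=0}^1\tau\big(\sigma_m(T^j\alpha^\eps\pi_m(b))\big).
$$
By~\eqref{elift} and the $T$-invariance of $\tau|_B$, a term with $j\in J_{l,m}$ equals $\tau(\alpha^\eps(b))$. Hence
$$
\Big|\tau_m(b)-\frac12\big(\tau(b)+\tau(\alpha(b))\big)\Big|\le2\cdot3^{l-m}.
$$
Thus $\tau_m\to\frac12(\tau+\tau\circ\alpha)$ pointwise on $G$.

\smallskip

(ii) Let $H$ be a random subgroup with distribution $\nu$. Choose $j\in I_m$ and $\eps\in\{0,1\}$ uniformly, independently of each other and of $H$. The distribution of $\pi_m(H\cap B_m)$ is invariant under conjugation by $P_m$. Therefore the distribution of
$$
T^{-j}\alpha^\eps\pi_m(H\cap B_m)\subset P_m
$$
is invariant under conjugation by $G_m$. Let $H_m$ be the preimage of this subgroup under $G\to G_m$. Its distribution $\nu_m$ is an IRS of $G$ concentrated on subgroups of finite index. We compare $H_m$ with the random subgroup $H'=T^{-j}\alpha^\eps(H)$, which has distribution $\frac12(\nu+\alpha_*\nu)$.

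Fix a finite set $E\subset G$ and choose $l$ such that $E\cap B\subset B_l$. For large $m$ neither $H_m$ nor $H'$ meets $E\setminus B$. An element $b\in B_l$ lies in $H_m$ if and only if $\sigma_m(T^j\alpha^\eps\pi_m(b))\in H$. When $j\in J_{l,m}$, by~\eqref{elift} this is equivalent to $b\in H'$. Hence, for large $m$, we have $H_m\cap E=H'\cap E$ with probability at least $1-3^{l-m}$. Since $E$ was arbitrary, $\nu_m\to\frac12(\nu+\alpha_*\nu)$.
\ep

Both stability problems for $G$ are thereby reduced to questions about the finite group $F$.

\begin{corollary} \label{cstab}
The group $G(F,\alpha)$ is
\enu{i} HS-stable if and only if $\alpha(a)$ is conjugate to $a$ in $F$ for every $a\in F$;
\enu{ii} P-stable if and only if $\alpha(K)$ is conjugate to $K$ in $F^d$ for every $d\ge1$ and every subgroup $K\subset F^d$.
\end{corollary}

\bp By Theorems~\ref{tcrit} and~\ref{tclosure} we have to decide when all traces, respectively all IRS, are $\alpha$-invariant. It is enough to consider the extremal ones. Finite dimensional traces and IRS concentrated on finite index subgroups are always $\alpha$-invariant. So by Theorem~\ref{tdich} only the traces vanishing outside $B$ and the IRS concentrated on subgroups of $B$ have to be checked.

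\smallskip

(i) If $\alpha$ preserves the conjugacy classes of $F$, then by~\eqref{epower} every $b\in B$ is conjugate to $\alpha(b)$. Hence every trace vanishing outside $B$ is $\alpha$-invariant. Otherwise there is a normalized irreducible character $\chi$ of $F$ with $\chi\circ\alpha\ne\chi$. The function
$$
b\mapsto\prod_{j\in\Z}\chi(b_\infty(j))
$$
is a $T$-invariant trace on $B$. Its extension by zero is a trace on $G$ that is not $\alpha$-invariant.

\smallskip

(ii) Suppose the condition on subgroups holds, and let $H\subset B$ be distributed according to an IRS of $G$. The distribution of $H\cap B_m$ is invariant under conjugation by $B_m$. By~\eqref{epower} it is then invariant under $\alpha$. As this holds for every $m$, the distribution of $H$ is $\alpha$-invariant.

Conversely, suppose $K\subset F^d$ is not conjugate to $\alpha(K)$. Put $n=2d+3$ and
$$
K'=K\times\{e\}\times F^{d+1}\times\{e\}\subset F^n.
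$$
Then $K'$ is not conjugate to $\alpha(K')$. For a subgroup $L\subset F^n$ let $C(L)\subset\Z/n\Z$ be the set of indices of the factors contained in $L$. It does not change if we conjugate $L$ or apply $\alpha$. The set $C(K')$ has exactly one maximal run of $d+1$ cyclically consecutive elements, and its other runs are shorter. So no nontrivial translation preserves it.

Choose $r\in\{0,\dots,n-1\}$ uniformly and divide $\Z$ into the blocks $r+nk+\{1,\dots,n\}$, $k\in\Z$. In every block take a uniformly chosen conjugate of $K'$, independently for different blocks, and let $H\subset A_\infty$ be the direct sum of these groups. This defines an IRS of $A_\infty\rtimes\Z$. The group $L=H\cap F^{\{1,\dots,n\}}$ satisfies $C(L)=C(K')+r$. So $L$ is conjugate to $K'$ when $r=0$, and it is conjugate to neither $K'$ nor $\alpha(K')$ when $r\ne0$. In particular, it is never conjugate to $\alpha(K')$. Therefore this IRS, and hence its pull-back to $G$, is not $\alpha$-invariant.
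\ep

\bigskip

\section{Independence of the two notions and commensurability} \label{s3}

We now show that the two conditions in Corollary~\ref{cstab} are independent. Let $Q=\Alt(5)$. We only use that $Q$ is a perfect group of order $60$ whose elements have orders $1$, $2$, $3$ and $5$. For $q\ge2$ let $R_q=(\Z/q\Z)[Q]$ be the group ring, on which $Q$ acts by left multiplication. Let $V_q\subset R_q$ be the augmentation ideal, that is, the set of elements with zero sum of coefficients. Put
$$
F_q=V_q\rtimes Q.
$$
This group is perfect. Indeed, its commutator subgroup contains $Q$ and all elements $(g-1)v$ with $g\in Q$ and $v\in V_q$, and these elements span the ideal $V_q\cdot V_q$. The map $g\mapsto g-1$ defines a homomorphism from $Q$ into the abelian group $V_q/(V_q\cdot V_q)$, and its image generates this group. As $Q$ is perfect, we get $V_q\cdot V_q=V_q$.

\begin{theorem} \label{tP}
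Let $\alpha$ be the automorphism of $F_7$ defined by $\alpha(v,g)=(-v,g)$. Then the finitely generated elementary amenable group $G(F_7,\alpha)$ is P-stable but not HS-stable.
\end{theorem}

\bp Write $F_7^d=W\rtimes Q^d$, where $W$ is the direct sum of $d$ copies of $V_7$. Let $K$ be a subgroup of $F_7^d$ and $\bar K$ its image in $Q^d$. The orders of $W$ and $Q^d$ are coprime, so by the Schur--Zassenhaus theorem $K\cap W$ has a complement $L$ in $K$. Both $L$ and $\bar K$ are complements of the abelian group $W$ in $W\rtimes\bar K$. By the same theorem they are conjugate by an element of $W$, and this element centralizes $K\cap W$. Thus $K$ is conjugate to the $\alpha$-invariant subgroup $(K\cap W)\rtimes\bar K$. It follows that $\alpha(K)$ is conjugate to $K$. By Corollary~\ref{cstab}(ii) the group $G(F_7,\alpha)$ is P-stable.

On the other hand, take three different elements $g_1,g_2,g_3\in Q$ and put $v=g_1+g_2-2g_3\in V_7$. The conjugates of $v$ in $F_7$ are its left translates, so their nonzero coefficients are $1,1,5$. The nonzero coefficients of $\alpha(v)=-v$ are $6,6,2$. By Corollary~\ref{cstab}(i) the group $G(F_7,\alpha)$ is not HS-stable.
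\ep

For the opposite direction we need an outer automorphism that preserves all conjugacy classes. Such automorphisms were discovered by Burnside~\cite{Bur}. We use the classical way of obtaining them from a cohomology class that vanishes on all cyclic subgroups, see e.g.~\cite{Sah}. The group $F_4$ is normal in $R_4\rtimes Q$, being the kernel of the homomorphism onto $\Z/4\Z$ given by the sum of coefficients. Let $w\in R_4$ be twice the unit of the ring. It has order two in the additive group of $R_4$.

\begin{theorem} \label{tHS}
Let $\alpha$ be the automorphism of $F_4$ given by conjugation by $w$ in $R_4\rtimes Q$. Then the finitely generated elementary amenable group $G(F_4,\alpha)$ is HS-stable but not P-stable.
\end{theorem}

\bp Let $(v,g)\in F_4$. The order $k$ of $g$ is not divisible by $4$, so there is $c\in\Z/4\Z$ with $ck=2$. The element
$$
y=c(1+g+\dots+g^{k-1})\in R_4
$$
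is fixed by $g$, so it commutes with $(v,g)$ in $R_4\rtimes Q$. Hence $\alpha(v,g)$ is the conjugate of $(v,g)$ by $w-y$. The sum of the coefficients of $y$ is $2$, so $w-y\in V_4$. By Corollary~\ref{cstab}(i) the group $G(F_4,\alpha)$ is HS-stable.

Assume that the subgroups $Q$ and $\alpha(Q)$ are conjugate in $F_4$. Since $F_4=V_4Q$, they are conjugate by an element $v\in V_4$, and then $w-v$ normalizes $Q$. The commutators of $w-v$ with elements of $Q$ thus lie in both of the subgroups $Q$ and $R_4$ of $R_4\rtimes Q$, so they are trivial. This means that all $60$ coefficients of $w-v$ are equal. Their sum is then zero in $\Z/4\Z$, whereas it must be $2$. So $Q$ and $\alpha(Q)$ are not conjugate, and by Corollary~\ref{cstab}(ii) the group $G(F_4,\alpha)$ is not P-stable.
\ep

Let us turn to commensurability. Here no twist is needed, and the obstruction comes from the fact that the periods $3^i$ are odd.

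\begin{theorem} \label{tcomm}
The finitely generated elementary amenable group $G=G(\Alt(5),\operatorname{id})$ is both P-stable and HS-stable. There are groups $G^-\subset G\subset G^+$, with $[G:G^-]=2$ and $[G^+:G]=4$, that are neither P-stable nor HS-stable.
\end{theorem}

\bp The first statement is immediate from Corollary~\ref{cstab}. Let $C\cong(\Z/2\Z)^2$ have generators $c_0$ and $c_1$. Define an action of $G$ on $C$ by letting $B$ act trivially and $t$ interchange $c_0$ and $c_1$. Put
$$
G^-=B\rtimes2\Z\ \ \hbox{and}\ \ G^+=C\rtimes G.
$$
Both groups are finitely generated and amenable.

If an IRS $\nu$ of a finitely generated group is concentrated on subgroups of finite index, then $\tau_\nu$ is a countable convex combination of normalized permutation characters. By continuity, $\tau_\nu$ is approximable whenever $\nu$ is co-sofic. In view of Theorem~\ref{tcrit}, it is therefore enough to find, for each of the groups $G^\pm$, an IRS $\nu$ such that $\tau_\nu$ is not approximable.

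Fix $b\in B$ such that $\supp b_\infty=\{0\}$, and consider the normal subgroup
$$
B^{ev}=\{b'\in B\mid\supp b'_\infty\subset2\Z\}
$$
of $B$. It is $T^2$-invariant, it contains $b$, and it does not contain $Tb$.

Every finite dimensional unitary representation $\pi$ of $G^-$ or of $G^+$ is trivial on some $N_m$. This follows from Lemma~\ref{lgen}, applied to the induced representation of $G$ in the first case and to the restriction to $G$ in the second. The number $3^m+1$ is even, so the element $t^{3^m+1}$ lies in $G^-$ and commutes with $C$. As $\alpha=\operatorname{id}$, this element acts on $B/N_m$ as $T$. Therefore $\pi(b)$ is conjugate to $\pi(Tb)$ in the first case, and $\pi(c_0b)$ is conjugate to $\pi(c_0Tb)$ in the second. Hence every approximable trace $\tau$ satisfies
\begin{equation} \label{eobstr}
\tau(b)=\tau(Tb)\ \ \hbox{on}\ \ G^-,\qquad\tau(c_0b)=\tau(c_0Tb)\ \ \hbox{on}\ \ G^+.
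\end{equation}

The subgroup $B^{ev}$ is normal in $G^-$. If $\nu$ is the point mass at this subgroup, then $\tau_\nu(b)=1$ and $\tau_\nu(Tb)=0$. In $G^+$ the subgroups
$$
\langle c_0\rangle\times B^{ev}\ \ \hbox{and}\ \ \langle c_1\rangle\times TB^{ev}
$$
form a conjugacy class. If $\nu$ is the uniform measure on this class, then $\tau_\nu(c_0b)=1/2$ and $\tau_\nu(c_0Tb)=0$. In both cases~\eqref{eobstr} fails for $\tau_\nu$.
\ep

\begin{remark}
The flexible versions of stability allow the correcting homomorphisms to act on slightly larger sets or spaces. For amenable groups they are equivalent to the versions considered here, by~\cite{I} for permutations and by~\cite[Proposition~6.2]{ES} for unitaries. So Theorems~\ref{tP}, \ref{tHS} and~\ref{tcomm} remain true for flexible stability.
\end{remark}

We close with two comments. The first two examples reflect two different ways in which traces and random subgroups lose information about each other. In Theorem~\ref{tP} the automorphism $\alpha$ exchanges every character of $V_7$ with its complex conjugate. The two have the same kernel, and random subgroups cannot tell them apart. In Theorem~\ref{tHS} the subgroups $Q$ and $\alpha(Q)$ form a Gassmann pair: they are not conjugate, but they define the same permutation character, so traces cannot tell them apart.

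Finally, the groups $G(F,\alpha)$ are not finitely presented. By a theorem of Bieri and Strebel~\cite{BS}, a finitely presented group that maps onto $\Z$ is an HNN extension of a finitely generated subgroup of the kernel. In our case this subgroup would be finite, so the amenable group $G(F,\alpha)$ would be virtually free, hence virtually cyclic, which it is not. Our method does not decide whether Theorems~\ref{tP}, \ref{tHS} and~\ref{tcomm} have finitely presented counterparts.

\bigskip

\end{document}
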